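\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tilm}{\tilde{m}}
\newcommand{\rhosc}{\rho_{\mathrm{sc}}}
\DeclareMathOperator{\tr}{tr}

\title{\bf A short proof of the low temperature overlap expansion\\ in the 2-spin spherical SK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

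\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Landon and Sosoe which expands the mean squared overlap of the low temperature spherical SK model in terms of the eigenvalues of the disorder. The error term and the probability bound are the same as theirs. Once the coordinate along the top eigenvector is eliminated, the Gibbs measure is a product Gaussian measure with one scalar weight, and the expansion follows by linearizing that weight. The required eigenvalue gap comes from one integration by parts, with no comparison to the GOE. We also give short proofs of the convergence of the fluctuations to a function of the Airy$_1$ random point field, and of the corresponding results for the absolute value of the overlap.
\end{abstract}

\section{Introduction}

Let $\{g_{ij}\}$ be independent standard normal random variables, and let $\mathbb{S}^{N-1}$ be the sphere of radius $\sqrt N$ in $\rr^N$. The Hamiltonian
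\begin{equation}\label{eqn:ham}
H_N(\sigma)=-\frac{1}{\sqrt{2N}}\sum_{i\neq j}g_{ij}\sigma_i\sigma_j,\qquad \sigma\in\mathbb{S}^{N-1},
\end{equation}
defines the 2-spin spherical Sherrington-Kirkpatrick (SSK) model of Kosterlitz, Thouless and Jones \cite{KTJ}. Its Gibbs measure at inverse temperature $\beta$ has density proportional to $e^{-\beta H_N}$ with respect to surface measure. We write $\langle\cdot\rangle$ for the average over independent samples $\sigma^{(1)},\sigma^{(2)}$ from this measure, with the $g_{ij}$ held fixed. The \emph{overlap} of the two samples is
\[
R_{12}=\frac1N\,\sigma^{(1)}\cdot\sigma^{(2)}.
\]

The model has a phase transition at $\beta=1$. In \cite{BL}, J. Baik and J.O. Lee applied steepest descent to a contour integral for the partition function, and found that the fluctuations of the free energy change there from Gaussian to Tracy-Widom. The overlap also sees the transition. It is small and asymptotically Gaussian for $\beta<1$, by work of V.-L. Nguyen and P. Sosoe \cite{NS}. For $\beta>1$, D. Panchenko and M. Talagrand \cite{PT} showed that it is close to $\pm q$, where
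\[
q=1-\beta^{-1}.
\]

The low temperature fluctuations were determined by B. Landon and P. Sosoe \cite{LS}. They expanded $\langle R_{12}^2\rangle$ through order $N^{-2/3}$, and identified the limit of $N^{1/3}(\langle R_{12}^2\rangle-q^2)$. Their proof of the expansion has two long parts. One is the steepest descent analysis of a double contour integral whose saddle lies at distance of order $N^{-1}$ from a branch point. The other is a resolvent comparison of the disorder matrix, which has zero diagonal, with the Gaussian Orthogonal Ensemble (GOE). Contour integrals are also the basis of the later works \cite{LS2,BCLW}, which allow a magnetic field.

In the present work we prove the results of \cite{LS} without either of these parts. We view each hemisphere as a graph over the hyperplane orthogonal to the top eigenvector. In these coordinates the Boltzmann factor is exactly Gaussian, and the area element is nearly constant. The linear approximation of the area element already produces every term of the expansion.

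Gaussian descriptions of measures of this type have a long history. For fixed disorder the Gibbs measure is the Bingham distribution of directional statistics, whose expansion about a Gaussian in fixed dimension is classical; see \cite{Kent}. J. Lukkarinen \cite{Luk} showed that the modes outside the condensate of the Berlin-Kac spherical model are close to a Gaussian field. For the SSK model, J. Baik, P. Le Doussal and H. Wu predicted that the thermal fluctuations of the overlap are a weighted sum of squared Gaussians (see \cite[Section 2]{LS} and \cite{BCLW}). Most recently, H. Du and B. Huang \cite{DH} found the overlap distribution at $\beta=1$ by writing the Gibbs measure as a Gaussian vector conditioned on its norm. They take from \cite{LS} the existence of the limit \eqref{eqn:xi} below, which we also reprove.

\section{Main results}

Fix $\beta>1$. We have $H_N(\sigma)=-\frac12\sigma\cdot M\sigma$, where
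\[
M_{ij}=\frac{g_{ij}+g_{ji}}{\sqrt{2N}}\quad (i\ne j),\qquad M_{ii}=0 .
\]
Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $M$, with orthonormal eigenvectors $v_1,\dots,v_N$. The eigenvalues are almost surely distinct, because the discriminant is a polynomial in the entries which does not vanish at the adjacency matrix of a path. Set
\[
\tilm_N=\frac1N\sum_{j=2}^N\frac{1}{\lambda_j-\lambda_1},\qquad
\tilm_N'=\frac1N\sum_{j=2}^N\frac{1}{(\lambda_j-\lambda_1)^2}.
\]
The three theorems of this section are due to Landon and Sosoe \cite[Theorems 2.1--2.3]{LS}. The main one is the expansion.

\begin{thm}\label{thm:main}
Let $0<\delta<\frac13$ and $\eps_1>0$. There are events $\cF_{\delta,\eps_1}$ such that, for every $\eps>0$ and all large $N$, we have $\pp[\cF_{\delta,\eps_1}]\ge1-N^{-\delta+\eps}$, and on $\cF_{\delta,\eps_1}$,
\begin{equation}\label{eqn:main}
\langle R_{12}^2\rangle=q^2+\frac{2(\beta-1)}{\beta^2}(\tilm_N+1)+\frac{(\tilm_N+1)^2}{\beta^2}-\frac{\tilm_N'}{N\beta^2}+\cO(N^{-1+3\delta+\eps_1}).
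\end{equation}
\end{thm}

The event is given in Definition \ref{def:F}. To describe the limit, let $V$ be a diagonal matrix, independent of $M$, with independent $N(0,2/N)$ diagonal entries. Then $H=M+V$ is a GOE matrix. For each fixed $k$,
\begin{equation}\label{eqn:airy}
\big(N^{2/3}(2-\lambda_j(H))\big)_{j\le k}\Rightarrow(\chi_j)_{j\le k},
\end{equation}
where $\Rightarrow$ denotes convergence in distribution and $\chi_1<\chi_2<\cdots$ is the Airy$_1$ random point field; see \cite{RRV}. We show in Section \ref{sec:limit} that the limit
\begin{equation}\label{eqn:xi}
\Xi=\lim_{k\to\infty}\bigg(\sum_{j=2}^k\frac1{\chi_j-\chi_1}-\int_0^{(3\pi k/2)^{2/3}}\frac{\dd x}{\pi\sqrt x}\bigg)
\end{equation}
exists almost surely.

\begin{thm}\label{thm:conv}
As $N\to\infty$,
\[
N^{1/3}\big(\langle R_{12}^2\rangle-q^2\big)\Rightarrow-\frac{2(\beta-1)}{\beta^2}\,\Xi .
\]
\end{thm}

\begin{thm}\label{thm:abs}
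On the event $\cF_{\delta,\eps_1}$,
\begin{align}
\langle(R_{12}^2-q^2)^2\rangle&=\frac{4(\beta-1)^2}{\beta^4}\Big((\tilm_N+1)^2+\frac{2\tilm_N'}{N}\Big)+\cO(N^{-1+3\delta+\eps_1}),\label{eqn:fourth}\\
\langle|R_{12}|\rangle&=q+\frac{\tilm_N+1}{\beta}+\cO(N^{-2/3+2\delta+\eps_1}),\label{eqn:abs}
\end{align}
and the main term of \eqref{eqn:fourth} is $\cO(N^{-2/3+2\delta+\eps_1})$. Moreover, $N^{1/3}(\langle|R_{12}|\rangle-q)\Rightarrow-\Xi/\beta$.
\end{thm}

\noindent{\bf Remark.} Our numbering refers to the May 2019 arXiv version of \cite{LS}, and we have corrected some misprints in it. There $q$ and the two limits carry the opposite sign, and the coefficient of $\tilm_N'/N$ in \eqref{eqn:fourth} has denominator $\beta^2$. The forms above agree with the calculations in Sections 6 and 7 of that paper. The errors are written there with $10\eps_1$ in place of $\eps_1$, which makes no difference since $\eps_1$ is arbitrary.

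\subsection{Outline of the paper}

Theorem \ref{thm:main} is proved in Sections \ref{sec:rmt}--\ref{sec:weight}. Section \ref{sec:rmt} bounds the top gap of $M$ from below, Section \ref{sec:rep} contains the Gaussian representation, and Section \ref{sec:weight} linearizes its weight. Apart from textbook inequalities, the only result quoted in this proof is eigenvalue rigidity.

Section \ref{sec:limit} proves Theorem \ref{thm:conv}. Like \cite{LS}, it uses the Forrester-Rains identity. However, a Poisson-size bound on eigenvalue counts is enough for us, so no variance asymptotics are needed. Section \ref{sec:abs} proves Theorem \ref{thm:abs}. Appendix \ref{a:diag} compares $M$ with $H$ by convexity, and is used only for the limits in distribution.

Throughout, $N$ is large. Constants may depend on fixed parameters such as $\beta,\delta,\eps_1$, but not on $N$, on the indices $j,k$, or on the disorder. We use two standard facts. The first is the bound $\ee\lambda_1(H)\le2$ \cite[Theorem II.11]{DS}. Since $\lambda_1$ is a convex function of the matrix, Jensen's inequality in $V$ gives
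\begin{equation}\label{eqn:top}
\ee\lambda_1(M)\le\ee\lambda_1(H)\le2 .
\end{equation}
The second is Rosenthal's inequality: for independent centered random variables $\xi_j$ and $p\ge2$, we have $\ee|\sum\xi_j|^p\le C_p\big[(\sum\ee\xi_j^2)^{p/2}+\sum\ee|\xi_j|^p\big]$.

\section{Random matrix estimates}\label{sec:rmt}

Let $\rhosc(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. For real $t\in[0,N]$, define $\gamma(t)\in[-2,2]$ by $N\int_{\gamma(t)}^2\rhosc=t$. We work on the scale of the spectral edge, with
\[
x_j=N^{2/3}(2-\lambda_j),\qquad\theta(t)=N^{2/3}(2-\gamma(t)),\qquad\theta_\infty(t)=(3\pi t/2)^{2/3}.
\]
A change of variables gives $\pi t=\int_0^{\theta(t)}\sqrt{x(1-N^{-2/3}x/4)}\,\dd x$. It follows that $\theta(t)\to\theta_\infty(t)$ for fixed $t$, and that
\begin{equation}\label{eqn:theta}
2t^{2/3}\le\theta(t)\le Ct^{2/3}\quad(0\le t\le N),\qquad\theta'(t)\le Ct^{-1/3}\quad(0<t\le N/2).
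\end{equation}
We also have
\begin{equation}\label{eqn:total}
\int_0^N\frac{\dd t}{\theta(t)}=N^{1/3}\int_{-2}^2\frac{\rhosc(x)}{2-x}\,\dd x=N^{1/3}.
\end{equation}

An event has \emph{overwhelming probability} if its complement has probability $\cO(N^{-D})$ for every $D$. We need the following weak form of \cite[Theorem 2.2]{EYY}.

\begin{thm}[Eigenvalue rigidity; Erd\H{o}s, Yau, Yin]\label{thm:rig}
For every $\tau>0$, we have $\max_j|x_j-\theta(j)|\le N^\tau$ with overwhelming probability.
\end{thm}

The cited theorem allows vanishing variances. It requires subexponential tails and a doubly stochastic variance matrix with entries $\cO(1/N)$, whose spectrum, apart from a simple eigenvalue $1$, stays away from $\pm1$. These conditions hold for $\sqrt{N/(N-1)}\,M$, where the remaining eigenvalues of the variance matrix equal $-1/(N-1)$. The rescaling, and a shift of the index $j$ by one, change $x_j-\theta(j)$ by $\cO(1)$.

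We measure the deviation of the spectrum from its classical position by the single random variable
\[
A=\max\Big\{1,\ \max_{1\le j\le N}j^{-1/4}|x_j-\theta(j)|\Big\}.
\]
By Theorem \ref{thm:rig}, $A\le N^\tau$ with overwhelming probability. The next lemma is deterministic.

\begin{lem}\label{lem:tail}
There is a constant $C_0\ge2$ such that, for every integer $k$ with $C_0A^3\le k<N$, we have $x_j-x_1\ge j^{2/3}$ for all $j>k$, and
\begin{equation}\label{eqn:tail}
\sum_{j>k}\frac1{x_j-x_1}=N^{1/3}-\int_0^k\frac{\dd t}{\theta(t)}+\cO(Ak^{-1/12}).
\end{equation}
In particular, if $0<\tau<\frac13$, $A\le N^\tau$ and $k=\lceil C_0N^{3\tau}\rceil$, then this sum is $N^{1/3}+\cO(N^\tau)$.
\end{lem}

\begin{proof}
We have $|x_j-x_1-\theta(j)|\le Aj^{1/4}+A+\theta(1)\le CAj^{1/4}$. If $C_0$ is large and $j>k$, the right side is at most $j^{2/3}$. By \eqref{eqn:theta} we get $x_j-x_1\ge j^{2/3}$, and then
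\[
\sum_{j>k}\Big|\frac1{x_j-x_1}-\frac1{\theta(j)}\Big|\le CA\sum_{j>k}j^{-13/12}\le CAk^{-1/12}.
\]
Since $\theta$ is increasing, $\sum_{j>k}1/\theta(j)$ differs from $\int_k^N\dd t/\theta(t)$ by at most $1/\theta(k)$. Now \eqref{eqn:tail} follows from \eqref{eqn:total}. For the last statement, note that the integral in \eqref{eqn:tail} is $\cO(k^{1/3})$.
\end{proof}

We turn to the top gap. The plan is that of \cite[Lemma 3.4]{LS}: bound the expected sum of all inverse gaps, and subtract the part controlled by rigidity. There the expectation is computed for the GOE, and the conclusion must then be transferred to $M$. We avoid the transfer by integrating by parts in the entries of $M$. A similar integration by parts is used for complex Gaussian matrices in \cite[Appendix B]{Tseitin}.

\begin{lem}[Top gap]\label{lem:gap}
Let $0<\tau<\frac13$ and $D>0$. For all $\eta>0$,
\[
\pp[x_2-x_1<\eta]\le C\eta N^\tau+CN^{-D}.
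\]
\end{lem}

\begin{proof}
Regard $\lambda_1$ as a function of the independent $N(0,1/N)$ variables $M_{ab}$, $a<b$. It is convex and Lipschitz. Where the spectrum is simple, perturbation theory gives
\[
\partial_{ab}\lambda_1=2v_1(a)v_1(b),\qquad
\partial_{ab}^2\lambda_1=2\sum_{j\ge2}\frac{\big(v_1(a)v_j(b)+v_1(b)v_j(a)\big)^2}{\lambda_1-\lambda_j}.
\]
Put $w_j=\sum_av_1(a)^2v_j(a)^2$. By orthonormality, $\sum_jw_j=1$, and for $j\ge2$,
\[
\sum_{a<b}\big(v_1(a)v_j(b)+v_1(b)v_j(a)\big)^2=1-2w_j .
\]
In particular $1-2w_j\ge0$ for $j\ge2$.

Let $\varphi$ be the $N(0,1/N)$ density. If $f:\rr\to\rr$ is convex and Lipschitz, then
\[
N\int tf'(t)\varphi(t)\,\dd t=\int\varphi\,\dd f'\ge\int f''(t)\varphi(t)\,\dd t .
\]
Here $f''$ is the almost everywhere derivative of $f'$, and we have dropped the singular part of the positive measure $\dd f'$. Apply this to each entry with the others fixed, and sum over $a<b$. Since $\sum_{a<b}M_{ab}\partial_{ab}\lambda_1=\lambda_1$, we obtain $\sum_{a<b}\ee\,\partial_{ab}^2\lambda_1\le N\ee\lambda_1\le2N$ from \eqref{eqn:top}. In edge units this reads
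\begin{equation}\label{eqn:Q}
\ee Q\le N^{1/3},\qquad Q:=\sum_{j\ge2}\frac{1-2w_j}{x_j-x_1}.
\end{equation}

Let $\Omega$ be the event that $A\le N^\tau$ and every row of $M$ has squared norm at most $1.2$. It has overwhelming probability, because each squared norm is $N^{-1}$ times a chi-squared variable with $N-1$ degrees of freedom. On $\Omega$ we have $\lambda_1\ge1.9$. The equation $\lambda_1v_1=Mv_1$ and the Cauchy-Schwarz inequality then give
\[
w_2\le\max_av_1(a)^2\le\frac{1.2}{1.9^2}<\frac13 .
\]
Take $k=\lceil C_0N^{3\tau}\rceil$ and discard the nonnegative terms $3\le j\le k$ from $Q$. By Lemma \ref{lem:tail}, on $\Omega$,
\[
Q\ge\frac1{3(x_2-x_1)}+\sum_{j>k}\frac1{x_j-x_1}-2\sum_{j>k}w_j\ge\frac1{3(x_2-x_1)}+N^{1/3}-CN^\tau .
\]
Since $Q\ge0$ off $\Omega$ as well, \eqref{eqn:Q} yields
\[
\ee\Big[\frac{\one_\Omega}{x_2-x_1}\Big]\le3N^{1/3}\pp[\Omega^c]+CN^\tau\le CN^\tau .
\]
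Markov's inequality completes the proof.
\end{proof}

\section{Gaussian representation for the overlap}\label{sec:rep}

In this section $M$ is fixed. Let $u_j=N^{-1/2}\sigma\cdot v_j$, so that $u$ is a unit vector and $R_{12}=u^{(1)}\cdot u^{(2)}$. Let $n=(n_2,\dots,n_N)$ be a vector of independent standard normal variables. We write $\bP$ and $\bE$ for probability and expectation over $n$. Define
\[
a_j=\frac1{\beta N(\lambda_1-\lambda_j)}\quad(j\ge2),\qquad
X=1-\sum_{j\ge2}a_jn_j^2,\qquad
W=\frac{X^{-1/2}\one_{X>0}}{\bE[X^{-1/2}\one_{X>0}]}.
\]

\begin{lem}\label{lem:rep}
Under the Gibbs measure conditioned on $u_1>0$, the vector $u$ has the same law as
\[
U=\big(\sqrt X,\sqrt{a_2}\,n_2,\dots,\sqrt{a_N}\,n_N\big)
\]
under $W\dd\bP$. Moreover,
\begin{equation}\label{eqn:rep}
\langle R_{12}^2\rangle=\big(\bE[XW]\big)^2+\sum_{j\ge2}a_j^2\big(\bE[n_j^2W]\big)^2 .
\end{equation}
\end{lem}

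\begin{proof}
Substituting $u_1^2=1-\sum_{j\ge2}u_j^2$, we find
\[
-\beta H_N(\sigma)=\frac{\beta N}2\sum_j\lambda_ju_j^2=\frac{\beta N\lambda_1}2-\sum_{j\ge2}\frac{u_j^2}{2a_j}.
\]
The hemisphere $\{u_1>0\}$ is a graph over the unit ball, with area element $(1-\sum_{j\ge2}u_j^2)^{-1/2}\dd u_2\cdots\dd u_N$. Setting $u_j=\sqrt{a_j}\,n_j$ proves the first claim. It also shows that the denominator of $W$ is finite and positive.

The Gibbs measure is invariant under a change of sign of any one $u_j$. Therefore $\langle R_{12}^2\rangle=\sum_{i,j}\langle u_iu_j\rangle^2=\sum_j\langle u_j^2\rangle^2$, and conditioning on $u_1>0$ does not change $\langle u_j^2\rangle$. This gives \eqref{eqn:rep}.
\end{proof}

\section{Analysis of the weight}\label{sec:weight}

The variable $X$ has mean $\mu$ and variance $2s^2$, where $s>0$ and
\begin{equation}\label{eqn:mus}
\mu=1-\sum_{j\ge2}a_j=q+\frac{\tilm_N+1}\beta,\qquad s^2=\sum_{j\ge2}a_j^2=\frac{\tilm_N'}{N\beta^2}.
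\end{equation}
The explicit terms of \eqref{eqn:main} add up to $\mu^2-s^2$. We will see that this is the value of $\langle R_{12}^2\rangle$ up to $\cO(s^3)$ for any fixed matrix with $\mu$ bounded below and $s$ polynomially small. Write $X=\mu(1+Y)$, and let $\|\cdot\|_p$ be the norm in $L^p(\bP)$.

\begin{prop}\label{prop:lin}
Fix $\kappa>0$, and suppose that $\mu\ge\kappa$ and $s\le N^{-\kappa}$. Then, for all $N\ge N_0(\kappa)$ and $1\le p<\infty$,
\begin{equation}\label{eqn:lin}
\|Y\|_p\le C_ps,\qquad\|W-1+Y/2\|_{4/3}\le Cs^2,
\end{equation}
and
\begin{equation}\label{eqn:det}
\langle R_{12}^2\rangle=\mu^2-s^2+\cO(s^3).
\end{equation}
The constants depend only on $\kappa$ and $p$.
\end{prop}

\begin{proof}
Since $Y=\mu^{-1}\sum a_j(1-n_j^2)$ and $\sum a_j^p\le s^p$ for $p\ge2$, the first bound follows from Rosenthal's inequality.

Let $\psi(y)=(1+y)^{-1/2}\one_{y>-1}$, so that $W=\psi(Y)/\bE\psi(Y)$. To control the singularity of $\psi$, we bound the density $h$ of $S=\sum a_jn_j^2=1-X$. By scaling, for $t>0$,
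\[
\bP[S>t]=\int_{\{\sum a_jz_j^2>1\}}\Big(\frac t{2\pi}\Big)^{(N-1)/2}e^{-t|z|^2/2}\,\dd z .
\]
Differentiating in $t$ and applying the Cauchy-Schwarz inequality,
\[
h(t)=\frac1{2t}\,\bE\big[(|n|^2-(N-1))\one_{S>t}\big]\le\frac1{2t}\sqrt{2N\,\bP[S>t]}.
\]
Suppose that $t\ge1-\mu/2$. Then $t\ge\frac12$, and $\bP[S>t]\le\bP[Y<-\frac12]\le(2C_ps)^p\le C/N$ for a fixed $p\ge1/\kappa$. So $h(t)\le C$ for these $t$. In other words, $Y$ has a bounded density on $(-\infty,-\frac12]$. Hence
\[
\bE\,\psi(Y)^{3/2}\le2^{3/4}+C\int_{-1}^{-1/2}(1+y)^{-3/4}\,\dd y\le C .
\]

For every real $y$ we have $|\psi(y)-1+y/2|\le Cy^2(1+\psi(y))$. This is Taylor's theorem if $|y|\le\frac12$, and the triangle inequality otherwise. By H\"older's inequality,
\[
\|\psi(Y)-1+Y/2\|_{4/3}\le C\|Y^2\|_{12}\,\|1+\psi(Y)\|_{3/2}\le Cs^2 .
\]
Since $\bE Y=0$, it follows that $\bE\psi(Y)=1+\cO(s^2)$. Dividing by this number proves \eqref{eqn:lin}.

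We now insert \eqref{eqn:lin} into \eqref{eqn:rep}. Using H\"older's inequality with exponents $4$ and $4/3$, and $\bE Y^2=2s^2/\mu^2$, we get
\[
\bE[XW]=\mu+\mu\,\bE[YW]=\mu-\frac{s^2}\mu+\cO(s^3),\qquad\bE[n_j^2W]=1+\cO(s),
\]
uniformly in $j$. Thus $\langle R_{12}^2\rangle=(\mu^2-2s^2)+s^2+\cO(s^3)$.
\end{proof}

\begin{defn}\label{def:F}
Given $0<\delta<\frac13$ and $\eps_1>0$, let $\tau=\frac1{10}\min\{\eps_1,\frac13-\delta\}$ and
\[
\cF_{\delta,\eps_1}=\{x_2-x_1\ge N^{-\delta}\}\cap\{A\le N^\tau\}.
\]
\end{defn}

For small $\eps_1$, these are the conditions of \cite[Definition 5.3]{LS} with a weaker rigidity requirement.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The probability bound follows from Theorem \ref{thm:rig} and Lemma \ref{lem:gap}, the latter with $\eta=N^{-\delta}$ and an exponent smaller than $\eps$.

Let $k=\lceil C_0N^{3\tau}\rceil$. On $\cF_{\delta,\eps_1}$ we use the gap bound for $j\le k$ and Lemma \ref{lem:tail} for $j>k$. This gives
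\[
\sum_{j\ge2}\frac1{x_j-x_1}=N^{1/3}+\cO(N^{\delta+3\tau}),\qquad\sum_{j\ge2}\frac1{(x_j-x_1)^2}=\cO(N^{2\delta+3\tau}).
\]
Since $a_j=\beta^{-1}N^{-1/3}(x_j-x_1)^{-1}$, we conclude that
\begin{equation}\label{eqn:r}
|\mu-q|+s\le Cr,\qquad r:=N^{-1/3+\delta+3\tau}\le N^{-7\tau}.
\end{equation}
Proposition \ref{prop:lin} therefore applies with $\kappa=\min\{q/2,\tau\}$. As $r^3\le N^{-1+3\delta+\eps_1}$, equations \eqref{eqn:det} and \eqref{eqn:mus} give \eqref{eqn:main}.
\end{proof}

\section{Existence of the limit}\label{sec:limit}

The leading random term in \eqref{eqn:main} is a multiple of
\[
\Xi_N:=-N^{1/3}(\tilm_N+1)=\sum_{j=2}^N\frac1{x_j-x_1}-N^{1/3}.
\]

\begin{thm}\label{thm:xi}
The limit \eqref{eqn:xi} exists almost surely, and $\Xi_N\Rightarrow\Xi$.
\end{thm}

In view of Lemma \ref{lem:tail}, the main point is that $A$ is tight.

\subsection{Preliminary estimate}

We quote three results. In them, all Gaussian ensembles are normalized so that their off-diagonal entries have mean square modulus $1/N$. For $0\le t\le N$, let $\cN_{\mathrm{U}}(t)$ be the number of eigenvalues in $[\gamma(t),\infty)$ of an $N\times N$ matrix from the Gaussian Unitary Ensemble. Let $\cN(t)$ be the same count for $H$, and $\cN'(t)$ the count for an independent GOE matrix of dimension $N+1$.
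\begin{enumerate}
\item[(a)] $\cN_{\mathrm U}(t)$ has the law of a sum of independent Bernoulli variables \cite[Theorem 7]{HKPV}.
\item[(b)] $|\ee\cN_{\mathrm U}(t)-t|\le C$, uniformly in $t$ and $N$ (G\"otze and Tikhomirov \cite{GT}).
\item[(c)] $\cN_{\mathrm U}(t)$ has the law of $\lfloor(\cN(t)+\cN'(t))/2\rfloor$. Indeed, the even-numbered points of the union of the two GOE spectra are distributed as the GUE spectrum (Forrester and Rains \cite{FR}).
\end{enumerate}
Dallaporta \cite{Dal} combined these results with variance asymptotics to locate individual eigenvalues. The following cruder version of that argument is all we need. Let $y_j=N^{2/3}(2-\lambda_j(H))$.

\begin{lem}\label{lem:goe}
There are constants $C_1,C$ such that $\pp\big[|y_j-\theta(j)|>C_1j^{1/4}\big]\le Cj^{-2}$ for $1\le j\le N/4$.
\end{lem}

\begin{proof}
By (a), (b) and Rosenthal's inequality, $\ee|\cN_{\mathrm U}(t)-t|^{24}\le C(1+t)^{12}$. By (c), the same bound holds for $\ee|\cN(t)+\cN'(t)-2t|^{24}$, and $\ee\cN(t)+\ee\cN'(t)=2t+\cO(1)$. An $N\times N$ principal minor of the larger matrix has the law of $H$, so interlacing gives $|\ee\cN(t)-\ee\cN'(t)|\le1$. Hence $\ee\cN'(t)=t+\cO(1)$. Averaging over $\cN'(t)$ with Jensen's inequality, we obtain
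\[
\ee|\cN(t)-t|^{24}\le C(1+t)^{12}.
\]
Let $d=j^{7/12}$. If $y_j>\theta(j+d)$ then $\cN(j+d)<j$, and if $y_j\le\theta(j-d)$ then $\cN(j-d)\ge j$. By Markov's inequality, each event has probability at most $Cj^{12}d^{-24}=Cj^{-2}$. Finally, \eqref{eqn:theta} gives $\theta(j+d)-\theta(j-d)\le Cdj^{-1/3}=Cj^{1/4}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:xi}}

Letting $N\to\infty$ in Lemma \ref{lem:goe} and using \eqref{eqn:airy}, we get $\pp[|\chi_j-\theta_\infty(j)|>C_1j^{1/4}]\le Cj^{-2}$. By the Borel-Cantelli lemma, $\chi_j=\theta_\infty(j)+\cO(j^{1/4})$ almost surely. Consequently, with a random implied constant,
\[
\frac1{\chi_j-\chi_1}-\int_{j-1}^j\frac{\dd t}{\theta_\infty(t)}=\cO(j^{-13/12}),\qquad j\ge2 .
\]
This is summable, so
\[
\Xi^{(k)}:=\sum_{j=2}^k\frac1{\chi_j-\chi_1}-\int_0^k\frac{\dd t}{\theta_\infty(t)}
\]
converges almost surely. The substitution $x=\theta_\infty(t)$ shows that $\Xi^{(k)}$ is the expression in \eqref{eqn:xi}.

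Next, Proposition \ref{prop:diag} gives
\begin{equation}\label{eqn:close}
\ee\sum_{j\le N^{1/10}}|x_j-y_j|\le CN^{-1/3}N^{1/5}\to0 .
\end{equation}
Splitting the maximum that defines $A$ at $j=N^{1/10}$, we have
\[
A\le1+\max_{j\le N^{1/10}}\frac{|y_j-\theta(j)|}{j^{1/4}}+\sum_{j\le N^{1/10}}|x_j-y_j|+N^{-1/40}\max_j|x_j-\theta(j)|.
\]
The last two terms tend to zero in probability, by \eqref{eqn:close} and Theorem \ref{thm:rig}. In the first maximum, the indices $j\le K$ contribute a tight random variable for each fixed $K$, by \eqref{eqn:airy}. By Lemma \ref{lem:goe}, the remaining indices contribute more than $C_1$ with probability at most $C/K$. Thus $A$ is tight as $N\to\infty$.

Now define
\[
\Xi_N^{(k)}=\sum_{j=2}^k\frac1{x_j-x_1}-\int_0^k\frac{\dd t}{\theta(t)} .
\]
For fixed $k$ we have $\Xi_N^{(k)}\Rightarrow\Xi^{(k)}$. Indeed, the sum converges by \eqref{eqn:airy}, \eqref{eqn:close} and $\chi_1<\chi_2$, and the integral converges by dominated convergence. If $k$ is large and $A\le k^{1/24}$, Lemma \ref{lem:tail} gives $|\Xi_N-\Xi_N^{(k)}|\le Ck^{-1/24}$. Hence, for a bounded Lipschitz function $F$,
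\[
\limsup_{N\to\infty}\big|\ee F(\Xi_N)-\ee F(\Xi^{(k)})\big|\le C_F\Big(k^{-1/24}+\limsup_{N\to\infty}\pp[A>k^{1/24}]\Big).
\]
Letting $k\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:conv}}

Take $\delta=\eps_1=\frac1{20}$, so that $r^2=o(N^{-1/3})$ in \eqref{eqn:r}. On $\cF_{\delta,\eps_1}$, equations \eqref{eqn:mus}, \eqref{eqn:det} and \eqref{eqn:r} give
\[
N^{1/3}\big(\langle R_{12}^2\rangle-q^2\big)=2qN^{1/3}(\mu-q)+\cO(N^{1/3}r^2)=-\frac{2q}\beta\,\Xi_N+o(1).
\]
This event has probability tending to one, so the claim follows from Theorem \ref{thm:xi}. \qed

\section{Extension to the absolute overlap}\label{sec:abs}

We prove Theorem \ref{thm:abs}. Fix $M$ in $\cF_{\delta,\eps_1}$. Replacing a replica by its negative does not change $|R_{12}|$, so we may condition both replicas on $u_1>0$. Let $n'$ be an independent copy of $n$, with associated variables $U',X',Y',W'$, and let $\bP$ now denote the joint law. By Lemma \ref{lem:rep}, $|R_{12}|$ has the law of $|U\cdot U'|$ under $WW'\dd\bP$. By \eqref{eqn:lin} and independence,
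\begin{equation}\label{eqn:two}
\|WW'-1\|_{4/3}\le Cs .
\end{equation}

Let $X''=\mu(1+Y'')$ be the variable $X$ formed from the standard Gaussian vector $(n-n')/\sqrt2$. Where $WW'>0$, both $U$ and $U'$ are unit vectors, and so
\[
U\cdot U'=1-\tfrac12|U-U'|^2=X''-\tfrac12\big(\sqrt X-\sqrt{X'}\big)^2 .
\]
We have $|\sqrt{1+y}-1|\le|y|$ for $y\ge-1$, and $0\le|1+y|-(1+y)\le2y^2$ for all $y$. Therefore, where $WW'>0$,
\[
|U\cdot U'|-q=L+\cO\big(Y^2+(Y')^2+(Y'')^2\big),\qquad L:=\mu-q+\mu Y'' .
\]
By \eqref{eqn:lin} and \eqref{eqn:r}, $L$ is $\cO(r)$ and the error is $\cO(r^2)$ in every $L^p(\bP)$ with $p<\infty$. Put $\Delta=|R_{12}|-q$. H\"older's inequality and \eqref{eqn:two} now give
\[
\langle\Delta^m\rangle=\bE L^m+\cO(r^{m+1}),\qquad m=1,2,3,4 .
\]
Since $\bE L=\mu-q$ and $\bE L^2=(\mu-q)^2+2s^2$, we find that $\langle|R_{12}|\rangle=\mu+\cO(r^2)$ and
\[
\langle(R_{12}^2-q^2)^2\rangle=\langle4q^2\Delta^2+4q\Delta^3+\Delta^4\rangle=4q^2\big((\mu-q)^2+2s^2\big)+\cO(r^3).
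\]
By \eqref{eqn:mus} these are \eqref{eqn:abs} and \eqref{eqn:fourth}, and the main term of the latter is $\cO(r^2)$. The convergence in distribution follows from \eqref{eqn:abs} with $\delta=\eps_1=\frac1{20}$ and Theorem \ref{thm:xi}. \qed

\appendix
\section{Restoring the diagonal}\label{a:diag}

\begin{prop}\label{prop:diag}
With $H=M+V$ as above, $\ee|\lambda_k(H)-\lambda_k(M)|\le14k/N$ for $1\le k\le N$.
\end{prop}

\begin{proof}
For a symmetric matrix $B$, let $\Phi_k(B)=\lambda_1(B)+\dots+\lambda_k(B)$. This is the maximum of $\tr(PB)$ over orthogonal projections $P$ of rank $k$, so it is convex and Lipschitz. Since $\lambda_k=\Phi_k-\Phi_{k-1}$, it suffices to show that $Z=\Phi_k(H)-\Phi_k(M)$ satisfies $\ee|Z|\le7k/N$.

Let $P$ project onto the top $k$ eigenvectors of $H$. For a uniformly distributed unit vector $e$ and symmetric matrices $B,B'$,
\[
\ee[(e\cdot Be)(e\cdot B'e)]=\frac{\tr B\,\tr B'+2\tr(BB')}{N(N+2)} .
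\]
By the orthogonal invariance of $H$, together with $\ee\tr H=0$ and \eqref{eqn:top}, this gives
\[
\sum_a\ee[P_{aa}H_{aa}]=\frac{2\,\ee\Phi_k(H)}{N+2}\le\frac{4k}N,\qquad
\sum_a\ee[P_{aa}^2]=\frac{k^2+2k}{N+2}\le\frac{3k^2}N .
\]

Let $\bar Z=\ee[Z\mid M]$. Jensen's inequality gives $\bar Z\ge0$. The variational formula gives $Z\le\tr(PV)=\sum_aP_{aa}H_{aa}$. Thus $\ee|\bar Z|=\ee Z\le4k/N$. Also $\partial Z/\partial V_{aa}=P_{aa}$ almost everywhere, so the Gaussian Poincar\'e inequality in $V$ yields
\[
\ee(Z-\bar Z)^2\le\frac2N\sum_a\ee[P_{aa}^2]\le\frac{6k^2}{N^2}.
\]
Hence $\ee|Z|\le(4+\sqrt6)k/N\le7k/N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLW} J. Baik, E. Collins-Woodfin, P. Le Doussal and H. Wu. Spherical spin glass model with external field. \emph{J. Stat. Phys.} 183, 2021. arXiv:2010.06123.

\bibitem{BL} J. Baik and J. O. Lee. Fluctuations of the free energy of the spherical Sherrington-Kirkpatrick model. \emph{J. Stat. Phys.} 165:185--224, 2016.

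\bibitem{Dal} S. Dallaporta. Eigenvalue variance bounds for Wigner and covariance random matrices. \emph{Random Matrices Theory Appl.} 1, 2012. arXiv:1203.1597.

\bibitem{DS} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol. I, 317--366. North-Holland, 2001.

\bibitem{DH} H. Du and B. Huang. Overlap distribution of the critical Sherrington-Kirkpatrick model. Preprint, arXiv:2608.08752, 2026.

\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau and J. Yin. Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.} 229:1435--1515, 2012.

\bibitem{FR} P. J. Forrester and E. M. Rains. Interrelationships between orthogonal, unitary and symplectic matrix ensembles. In \emph{Random Matrix Models and Their Applications}, MSRI Publ. 40, 171--207. Cambridge Univ. Press, 2001.

\bibitem{GT} F. G\"otze and A. Tikhomirov. The rate of convergence for spectra of GUE and LUE matrix ensembles. \emph{Cent. Eur. J. Math.} 3:666--704, 2005.

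\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag. Determinantal processes and independence. \emph{Probab. Surv.} 3:206--229, 2006.

\bibitem{Kent} J. T. Kent. Asymptotic expansions for the Bingham distribution. \emph{J. Roy. Statist. Soc. Ser. C} 36:139--144, 1987.

\bibitem{KTJ} J. M. Kosterlitz, D. J. Thouless and R. C. Jones. Spherical model of a spin-glass. \emph{Phys. Rev. Lett.} 36:1217--1220, 1976.

\bibitem{LS} B. Landon and P. Sosoe. Fluctuations of the overlap at low temperature in the 2-spin spherical SK model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58, 2022. arXiv:1905.03317.

\bibitem{LS2} B. Landon and P. Sosoe. Fluctuations of the 2-spin SSK model with magnetic field. arXiv:2009.12514.

\bibitem{Luk} J. Lukkarinen. Multi-state condensation in Berlin-Kac spherical models. \emph{Comm. Math. Phys.} 373, 2020. arXiv:1806.01806.

\bibitem{NS} V. L. Nguyen and P. Sosoe. Central limit theorem near the critical temperature for the overlap in the 2-spin spherical SK model. \emph{J. Math. Phys.} 60, 2019. arXiv:1809.03675.

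\bibitem{PT} D. Panchenko and M. Talagrand. On the overlap in the multiple spherical SK models. \emph{Ann. Probab.} 35:2321--2355, 2007.

\bibitem{RRV} J. Ram\'irez, B. Rider and B. Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24:919--944, 2011.

\bibitem{Tseitin} \emph{Exponential lower bounds for $AC^0[p]$-Frege on Tseitin formulas}. Preprint, arXiv:2612.22450, 2026.

\end{thebibliography}

\end{document}
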